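\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\begin{document}

\title[Viscous-dispersive shock profiles: a short proof]{A short proof of the
existence and spectral stability of viscous-dispersive shock profiles for
fluids of Korteweg type}
\author{Claude}
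\date{Autonomous unpublished manuscript}


\begin{abstract}
This note concerns the one-dimensional isentropic Navier--Stokes--Korteweg
system with arbitrary smooth, positive viscosity and capillarity coefficients.
Folino, Lattanzio and Plaza proved that every Lax shock has a unique profile,
that its essential spectrum is stable, and that its point spectrum is stable if
the shock is weak and satisfies a structural condition. A short, self-contained
proof of these three results is given. It needs no auxiliary dynamical system,
no singular perturbation theory and no counting of roots. The point spectrum is
handled by one energy estimate, which also shows that the structural condition
is unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Navier--Stokes--Korteweg system in Lagrangian coordinates,
\begin{equation}\label{eq:NSK}
\left\{
\begin{aligned}
v_t-u_x&=0,\\
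u_t+p(v)_x&=\Big(\frac{\mu(v)}{v}u_x\Big)_x
-\Big(\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2\Big)_x,
\end{aligned}
\right.
\end{equation}
for the specific volume $v>0$ and the velocity $u$ of a capillary fluid on the
real line \cite{DS85}. The pressure $p$, the viscosity $\mu$ and the
capillarity $\kappa$ are smooth on $(0,\infty)$, and our standing hypotheses
are
\begin{equation}\label{eq:hyp}
p'<0,\qquad p''>0,\qquad \mu>0,\qquad \kappa>0.
\end{equation}

Traveling waves for models of this kind were constructed by phase plane methods
in, among other works, \cite{HS83,BL03,Th10}; the scalar prototype is
\cite{BS85}. For particular choices of the coefficients, weak shocks are known
to be spectrally stable \cite{Hu09} and nonlinearly stable
\cite{CHZ15,HKKL25,EKK26}. The general case \eqref{eq:hyp} was treated by
Folino, Lattanzio and Plaza, whose main results
\cite[Theorems 3.4, 3.5, 5.4 and Proposition 6.2]{FLP} are the following.
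\begin{itemize}
\item[(A)] Every Lax shock $(s;V^\pm,U^\pm)$ has a profile. It is unique up to
translations, and it oscillates under an explicit condition.
\item[(B)] The essential spectrum of the linearization about the profile is
stable, whatever the amplitude.
\item[(C)] The point spectrum is stable if the amplitude is small and
\begin{equation}\label{eq:structural}
\kappa(V^-)p''(V^-)-\kappa'(V^-)p'(V^-)>0.
\end{equation}
\end{itemize}
We know of no other proof of (A)--(C) in this generality. The recent papers
\cite{EKK26,Han26} refer to \cite{FLP} for the profiles of \eqref{eq:NSK} and,
like \cite{FLP}, rely on slow manifolds for the monotonicity of weak shocks.

Here we prove (A), (B) and (C), the last one without \eqref{eq:structural}; see
Theorems \ref{thm:ex}, \ref{thm:ess} and \ref{thm:pt}. For (A) we use the same
classical tools as \cite{FLP}, namely the mechanical energy and LaSalle's
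principle. The simplification is that any orbit leaving the saddle has negative
energy, and this one inequality gives both confinement and uniqueness. It
replaces the auxiliary system, its homoclinic loop and the comparison of
eigendirections. For (B) we deform one end state into the other, which replaces
the case analysis of a quartic by discriminants and Descartes' rule.

The main gain is in (C). We subtract from the velocity a \emph{small constant}
multiple of $v_x$, so that both equations become diffusive. Every error term in
the energy estimate is then absorbed using only $0<|V'|\le C\e$, where $V$ is
the profile and $\e$ the amplitude. This bound comes from an invariant
triangle. Estimates on $V''$ and $V'''$, and the slow manifold which provides
them in \cite{FLP}, are no longer needed.

The ingredients have well-known sources. The triangle is the one used for
Fisher--KPP fronts (cf.\ \cite{HR75}). Integrated variables and the weight
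$-1/p'(V)$ come from \cite{MN85,Go86} and are also used in \cite{Hu09,FLP}. The
modified velocity is a version of the effective velocity of Shelukhin and of
Bresch and Desjardins. It was applied to viscous shocks in \cite{HH20}, and to
\eqref{eq:NSK} in \cite{GL16,EKK26} under conditions linking $\kappa$ to $\mu$.
With a small coefficient it plays the role of Kawashima's compensating term
(cf.\ \cite{HZ02}), and no such link is required.

\subsection*{Plan of the paper}
Section \ref{sec:prel} turns the profile equations into a damped oscillator.
Section \ref{sec:ex} proves (A), and Section \ref{sec:mono} deals with
monotonicity. Sections \ref{sec:ess} and \ref{sec:pt} prove (B) and (C).

\subsection*{Notations}
We write $L^2$ and $H^k$, $k\in\mathbb{Z}$, for the usual spaces of
complex-valued functions or distributions on $\R$. Integrals without limits are
over $\R$. We set
\[
a(v):=-p'(v)>0,\qquad b(v):=\mu(v)/v>0,\qquad \e:=|V^+-V^-|.
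\]
In statements about small shocks, $V^\pm$ belong to a fixed compact interval
$I\subset(0,\infty)$. The positive constants $C$, $\nu$ and the threshold for
$\e$ then depend only on $I,p,\mu,\kappa$.

\section{Preliminaries}\label{sec:prel}

\subsection{Lax shocks}
A Lax shock $(s;V^\pm,U^\pm)$ satisfies the Rankine--Hugoniot relations
\[
s(V^+-V^-)=U^--U^+,\qquad s(U^+-U^-)=p(V^+)-p(V^-),
\]
and either $s<0$, $a(V^-)<s^2<a(V^+)$ (a $1$--shock), or $s>0$,
$a(V^+)<s^2<a(V^-)$ (a $2$--shock). The symmetry $(x,u)\mapsto(-x,-u)$ of
\eqref{eq:NSK} sends $(s;V^\pm,U^\pm)$ to $(-s;V^\mp,-U^\mp)$. It exchanges the
two families and conjugates the corresponding linearized operators. Therefore,
\emph{in all proofs we consider a $2$--shock}, so that
\[
s>0,\qquad V^-<V^+.
\]
The function
\[
f(v):=p(v)-p(V^-)+s^2(v-V^-)
\]
is strictly convex and vanishes at $V^\pm$. Hence it has no other zeros, it is
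negative on $(V^-,V^+)$, and $f'(V^-)<0<f'(V^+)$.

\subsection{The equation for the profiles}
A \emph{profile} is a smooth solution $(V,U)(y)$, $y=x-st$, of \eqref{eq:NSK}
with $V>0$ and $(V,U)(\pm\infty)=(V^\pm,U^\pm)$. Put
$c(v):=|s|\,b(v)/\sqrt{\kappa(v)}>0$.

\begin{lemma}\label{lem:osc}
Under the change of variable $d\tau=dy/\sqrt{\kappa(V)}$, profiles modulo
translations correspond bijectively to the orbits of
\begin{equation}\label{eq:osc}
\dot V=P,\qquad \dot P=-c(V)P-f(V)
\end{equation}
that go from $(V^-,0)$ to $(V^+,0)$. Here the dot stands for $d/d\tau$.
\end{lemma}

\begin{proof}
In both settings $V$ stays in a compact subset of $(0,\infty)$, so
$y\leftrightarrow\tau$ is a diffeomorphism of $\R$. The first equation of
\eqref{eq:NSK} says that $U=U^--s(V-V^-)$. Since
$\ddot V=\kappa(V)V''+\frac12\kappa'(V)(V')^2$, the second says that
$\ddot V+c(V)\dot V+f(V)$ is a constant $B$. Thus every connecting orbit is a
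profile.

Conversely, we must check that a profile has $B=0$ and $\dot V(\pm\infty)=0$.
The function $Y:=\dot V+\int_{V^-}^Vc(v)\,dv$ satisfies $\dot Y=B-f(V)\to B$ at
$\pm\infty$. At some $\tau_n\in(n,n+1)$ we have $\dot V(\tau_n)=V(n+1)-V(n)$,
which tends to $0$ as $|n|\to\infty$. So $Y(\tau_n)$ is bounded, and $B=0$. Then
the oscillation of $Y$ on $[n,n+1]$ tends to $0$, hence so does that of
$\dot V$, and $\dot V\to0$.
\end{proof}

\subsection{Standard tools}
We use the following textbook facts \cite{Te12,Ka80}.
\begin{itemize}
\item[(T1)] Exactly two nonconstant orbits of a smooth planar vector field tend
to a given hyperbolic saddle as $\tau\to-\infty$. They leave it in opposite
directions, tangent to the unstable eigenvector.
\item[(T2)] (LaSalle) If a forward orbit stays in a compact set, and a $C^1$
function $E$ satisfies $\dot E\le0$, then the $\omega$-limit set of the orbit is
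a nonempty invariant subset of $\{\dot E=0\}$.
\item[(T3)] A differential operator of order at most $3$, with continuous
coefficients vanishing at $\pm\infty$, is compact from $H^4$ to $L^2$ (Rellich).
An isomorphism plus a compact operator is Fredholm of index zero.
\end{itemize}

\section{Existence and uniqueness of shock profiles}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Every Lax shock of either family has a profile, unique up to translations. If
$V^*:=\max\{V^-,V^+\}$ satisfies
\begin{equation}\label{eq:osccond}
\frac{\mu(V^*)}{\sqrt{\kappa(V^*)}}<\frac{2V^*\sqrt{f'(V^*)}}{|s|},
\end{equation}
then the profile oscillates: $V-V^*$ changes sign infinitely many times.
\end{theorem}

\begin{proof}
Along solutions of \eqref{eq:osc},
\[
E:=\tfrac12P^2+\int_{V^-}^Vf(v)\,dv
\qquad\text{satisfies}\qquad \dot E=-c(V)P^2 .
\]
The eigenvalues at $(V^-,0)$ solve $\theta^2+c(V^-)\theta+f'(V^-)=0$. Since
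$f'(V^-)<0$, this point is a saddle, with unstable eigenvector $(1,\theta_u)$,
$\theta_u>0$. By (T1), one orbit leaves it into $\{V>V^-\}$ and one into
$\{V<V^-\}$. On both of them
\[
E(\tau)=-\int_{-\infty}^\tau c(V)P^2\,d\tau'<0 .
\]
Since $E\ge0$ on the line $V=V^-$, neither orbit meets this line. The second
one therefore cannot reach $(V^+,0)$, which proves uniqueness. The first one
stays in $\{V\ge V^-,\ E\le0\}$, which is compact because $f(v)\to\infty$ as
$v\to\infty$. By (T2) its $\omega$-limit set is an invariant subset of
$\{P=0\}$, so it consists of equilibria, and these have $E<0$. The only such
point is $(V^+,0)$, which proves existence.

Finally, write $(V-V^+,P)=\varrho\,(\cos\alpha,\sin\alpha)$ with $\varrho>0$. As
$\tau\to\infty$,
\[
\dot\alpha=-\big(\sin^2\alpha+c(V^+)\sin\alpha\cos\alpha
+f'(V^+)\cos^2\alpha\big)+o(1).
\]
Condition \eqref{eq:osccond} reads $c(V^+)^2<4f'(V^+)$. It makes the quadratic
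form in parentheses positive definite, and so $\alpha\to-\infty$.
\end{proof}

\section{Monotonicity of small shock profiles}\label{sec:mono}

Let $2m$ be the minimum of $c$ between $V^-$ and $V^+$.

\begin{proposition}\label{prop:mono}
If $f'(V^*)\le m^2$, then $sV'>0$ on $\R$. This is the case when $\e$ is small,
and then $|V'|\le C\e$.
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:triangle}
0<P<m(V^+-V)\qquad\text{for all }\tau .
\end{equation}
This holds near $\tau=-\infty$. Suppose there is a first time at which it
fails. The orbit never reaches the equilibrium $(V^+,0)$, so at that time
$V^-<V<V^+$, and strict convexity gives
\[
0<-f(V)<f'(V^+)(V^+-V)\le m^2(V^+-V).
\]
If $P=0$, then $\dot P=-f(V)>0$. If $P=m(V^+-V)$, then
\[
\frac{d}{d\tau}\big[P-m(V^+-V)\big]=(m-c(V))P-f(V)\le-m^2(V^+-V)-f(V)<0 .
\]
Either sign contradicts the validity of \eqref{eq:triangle} at earlier times,
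so the claim holds.

By Rolle's theorem $f'=s^2-a$ vanishes somewhere in $(V^-,V^+)$. Hence
$C^{-1}\le s,m\le C$ and $f'(V^+)\le C\e$. The hypothesis thus holds for small
$\e$, and \eqref{eq:triangle} gives $0<V'=P/\sqrt{\kappa(V)}\le C\e$.
\end{proof}

\begin{remark}
We shall not use the finer bounds of \cite[Theorem 4.1]{FLP},
\[
|V'|\le C\e^2,\qquad |V''|\le C\e|V'|,\qquad |V'''|\le C\e^2|V'|,
\]
but they too are elementary. The first follows from $\dot P\le-2mP+C\e^2$. Next,
$q:=\dot P/P$ solves $\dot q=-q^2-c(V)q-e$, where $e:=c'(V)P+f'(V)$ satisfies
$|e|\le N\e$ with $N$ independent of $\e$. We have
$0<q(-\infty)=\theta_u<N\e/(2m)$, and for small $\e$ the sign of $\dot q$ at
$q=\pm N\e/m$ is opposite to that of $q$. So $|q|<N\e/m$. The bounded function
$\dot q$ solves $\ddot q+(c(V)+2q)\dot q=O(P)$, with $c(V)+2q\ge m$, whence
$\dot q=O(\e^2)$. Consequently
$V''/V'=\kappa(V)^{-1/2}\big(q-\kappa'(V)P/(2\kappa(V))\big)$ is $O(\e)$ and its
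derivative is $O(\e^2)$, which gives the other two bounds.
\end{remark}

\section{Linearization and location of the essential spectrum}\label{sec:ess}

\subsection{The linearized operator}
From now on $a,b,\kappa$, written without argument, denote the functions
$a(V(y)),b(V(y)),\kappa(V(y))$. A prime denotes $d/dy$, and derivatives with
respect to $v$ are written as subscripts. By \eqref{eq:osc}, all derivatives of
$V$ vanish at $\pm\infty$. Since $U'=-sV'$, the linearization of \eqref{eq:NSK}
about the profile, in the moving frame, is given by
\begin{gather*}
\cL(v,u):=\big(sv+u,\ su+\cT(v,u)\big)',\\
\cT(v,u):=av+bu'-\kappa v''-(\kappa'v)'+rv,\qquad
r:=-sb'+\tfrac12\kappa_{vv}(V)(V')^2 .
\end{gather*}
Let $X$ be either $L^2\times L^2$ or $H^1\times L^2$. We give $\cL$ the domain
$\{w\in X:\cL w\in X\}$, on which it is closed and densely defined. As in
\cite{FLP}, $\ess(\cL)$ is the set of $\lambda\in\C$ for which $\lambda-\cL$ is
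not Fredholm of index zero, and the rest of the spectrum $\sigma(\cL)$ is the
point spectrum. With $D:=\lambda-s\,d/dy$ we have
\[
(\lambda-\cL)(v,u)=\big(Dv-u',\ Du-\cT(v,u)'\big).
\]
For every $\lambda$ and every $(v,u)\in L^2\times L^2$,
\begin{equation}\label{eq:reg}
(\lambda-\cL)(v,u)\in H^1\times L^2\quad\Longrightarrow\quad
(v,u)\in H^3\times H^2 .
\end{equation}
Indeed, if $v\in H^k$ with $k\in\{0,1,2\}$, the first component gives
$u\in H^k$, and the second then gives $v'''\in H^{k-2}$, so that $v\in H^{k+1}$.

\begin{remark}
In \cite{FLP} the space is $L^2\times L^2$ and the domain is $H^3\times H^2$.
One of the two has to be adjusted, because $\lambda-\cL$ maps $H^3\times H^2$
into $H^1\times L^2$. Our first choice of $X$ keeps the space and, by
\eqref{eq:reg}, our second keeps the domain. All statements below hold for both.
\end{remark}

\begin{lemma}\label{lem:scalar}
For $\lambda\ne0$, the kernel and the cokernel of $\lambda-\cL$ are isomorphic
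to those of the scalar operator
\[
\cP:H^4\to L^2,\qquad \cP\phi:=D^2\phi-\cT(\phi',D\phi)' .
\]
\end{lemma}

\begin{proof}
Let $\cA(v,u):=\lambda v-(sv+u)'$ be the first component of $\lambda-\cL$. By
\eqref{eq:reg}, the map $\phi\mapsto(\phi',D\phi)$ is a bijection from $H^4$
onto $\ker\cA$, with inverse $\phi=(sv+u)/\lambda$. Moreover
$(\lambda-\cL)(\phi',D\phi)=(0,\cP\phi)$. This identifies the kernels, and shows
that $(0,g)$ is in the range of $\lambda-\cL$ exactly when $g$ is in the range
of $\cP$.

It remains to see that $\cA$ maps onto the first factor of $X$, for then every
class in the cokernel has a representative $(0,g)$. Write an element of this
factor as $w-w''$. If it lies in $H^1$, then $w\in H^3$ and it equals
$\cA(w/\lambda,\,w'-sw/\lambda)$. If $X=L^2\times L^2$, we only know that
$w\in H^2$. In this case $(bw/\kappa,\,w')$ is in the domain, because the terms
with $w''$ cancel in $\cT$. Its image under $\cA$ differs from $w-w''$ by an
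element of $H^1$, and we are back in the previous case.
\end{proof}

\subsection{Stability of the essential spectrum}

\begin{theorem}\label{thm:ess}
For the profile of any Lax shock,
$\ess(\cL)\subset\{\Re\lambda<0\}\cup\{0\}$.
\end{theorem}

\begin{proof}
Let $\Re\lambda\ge0$, $\lambda\ne0$. The leading term of $\cP$ is
$\kappa\partial_y^4$, and as $y\to\pm\infty$ its coefficients tend to those of
$\pi_{V^\pm}(\partial_y)$, where
\[
\pi_v(\theta):=(\lambda-s\theta)^2-b(v)\theta^2(\lambda-s\theta)
-a(v)\theta^2+\kappa(v)\theta^4 .
\]
For no $v>0$ does $\pi_v$ have a root $i\xi$ with $\xi\in\R$. Otherwise
$\xi\ne0$, and $d:=\lambda-is\xi$ would solve
\[
d^2+b(v)\xi^2d+a(v)\xi^2+\kappa(v)\xi^4=0 .
\]
But $\Re d\ge0$, while the roots of a quadratic with positive coefficients have
negative real part.

Hence no root of $\pi_v$ crosses the imaginary axis as $v$ moves from $V^-$ to
$V^+$. We can therefore label the roots $\theta_1^\pm,\dots,\theta_4^\pm$ of
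$\pi_{V^\pm}$ so that each segment $[\theta_j^-,\theta_j^+]$ avoids that axis.
Let $\theta_j(y)$ be smooth, with values in this segment, and equal to
$\theta_j^\pm$ for $\pm y\ge1$. Then $\partial_y-\theta_j:H^{k+1}\to H^k$ is an
isomorphism for all $k\ge0$. Its inverse is
$g\mapsto\int_{y_0}^y\exp\big(\int_z^y\theta_j\big)g(z)\,dz$, with
$y_0=-\infty$ if $\Re\theta_j<0$ and $y_0=+\infty$ otherwise, and this integral
kernel decays exponentially in $|y-z|$. Thus
\[
\cQ:=\kappa\,(\partial_y-\theta_1)\cdots(\partial_y-\theta_4):H^4\to L^2
\]
is an isomorphism. The operator $\cP-\cQ$ has order at most $3$ and its
coefficients vanish at $\pm\infty$. By (T3), $\cP$ is Fredholm of index zero,
and by Lemma \ref{lem:scalar} so is $\lambda-\cL$.
\end{proof}

\section{The point spectrum of small shocks}\label{sec:pt}

Let $(v,u)$ be an eigenfunction of $\cL$ with eigenvalue $\lambda\ne0$. It lies
in $H^3\times H^2$ by \eqref{eq:reg}. The pair
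$(\phi,\psi):=\lambda^{-1}\big(sv+u,\ su+\cT(v,u)\big)$ belongs to
$L^2\times L^2$ and has derivative $(v,u)$. It is therefore a nonzero solution
in $H^3\times H^2$ of the integrated eigenvalue problem
\begin{equation}\label{eq:int}
D\phi=\psi',\qquad D\psi=\cT(\phi',\psi').
\end{equation}

\begin{theorem}\label{thm:pt}
For each compact interval $I\subset(0,\infty)$ there is $\e_0>0$ such that the
following holds for every Lax shock with $V^\pm\in I$ and $\e\le\e_0$. If
$\Re\lambda\ge0$, then \eqref{eq:int} has no nonzero solution in
$H^3\times H^2$. Consequently the profile is spectrally stable:
\[
\sigma(\cL)\subset\{\Re\lambda<0\}\cup\{0\}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ess} and the preceding paragraph, it suffices to prove the
first assertion. Let $\delta:=\frac12\min_{v\in I}\min\{b(v),\kappa(v)/b(v)\}$.
Then
\[
\beta:=\frac{b-\delta}{a},\qquad k:=\frac{\kappa-\delta(b-\delta)}{a}
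\]
are smooth positive functions of $V\in I$. Let $\beta_0,k_0$ be their values at
$V^-$.

Given a solution of \eqref{eq:int}, set $h:=\psi-\delta\phi'\in H^2$. Since
$D\phi'=\psi''=h''+\delta\phi'''$, we have
$Dh=a(\phi'+\beta h''-k\phi''')-(\kappa'\phi')'+r\phi'$. So \eqref{eq:int}
becomes
\begin{equation}\label{eq:h}
\begin{aligned}
D\phi&=h'+\delta\phi'',\\
a^{-1}Dh&=\big(\phi-k_0\phi''+\beta_0h'+R_1\big)'+R_2,
\end{aligned}
\end{equation}
where
\begin{align*}
R_1&:=(\beta-\beta_0)h'-(k-k_0)\phi''-\frac{\kappa'}{a}\phi',\\
R_2&:=-\beta'h'+k'\phi''+\Big(\frac ra-\frac{a'\kappa'}{a^2}\Big)\phi' .
\end{align*}
Put $Z:=(|\phi'|^2+|\phi''|^2+|h'|^2)^{1/2}$. Proposition \ref{prop:mono} gives
$0<V-V^-<\e$ and $0<V'\le C\e$, whence
\[
|R_1|\le C\e Z,\qquad |R_2|\le CV'Z .
\]

Take the $L^2$ product of the first equation in \eqref{eq:h} with
$\phi-k_0\phi''$, and of the second with $h$. Add the real parts and integrate
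by parts. The two terms which couple $h'$ with $\phi-k_0\phi''$ cancel. Since
$(1/a)'=p_{vv}(V)V'/a^2$, we obtain
\begin{multline}\label{eq:energy}
\Re\lambda\int\Big(|\phi|^2+k_0|\phi'|^2+\frac{|h|^2}{a}\Big)
+\int\Big(\delta|\phi'|^2+\delta k_0|\phi''|^2+\beta_0|h'|^2\Big)\\
+\frac s2\int\frac{p_{vv}(V)}{a^2}\,V'|h|^2
=\Re\int\big(R_2\bar h-R_1\bar h'\big).
\end{multline}
If $\Re\lambda\ge0$, this identity, Young's inequality and $V'\le C\e$ yield
\[
\nu\int\big(Z^2+V'|h|^2\big)\le C\int\big(\e Z^2+V'Z|h|\big)
\le C\e\int Z^2+\nu\int V'|h|^2 .
\]
For small $\e$ it follows that $Z=0$. Being constant and square integrable,
$\phi$ and $h$ vanish, and so does $\psi$.
\end{proof}

\begin{remark}
The estimate in \cite{FLP} corresponds to $\delta=0$. For $\Re\lambda=0$ it
controls $\phi'$ only through a term which is, to leading order,
$\frac s2\int(\kappa/a)'|\phi'|^2$, and \eqref{eq:structural} is what makes that
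term positive. In \eqref{eq:energy} this role is taken by
$\delta\int|\phi'|^2$. For instance, let $p=v^{-\gamma}$ and take the quantum
capillarity $\kappa=v^{-4}$. Then \eqref{eq:structural} requires $\gamma>3$,
whereas Theorem \ref{thm:pt} applies to every $\gamma>0$.
\end{remark}

\begin{remark}
When $\kappa$ is constant, a variant of the argument shows that \emph{every
monotone profile is spectrally stable, whatever its amplitude}. As in
\cite{HH20}, where $\kappa=0$, take $h:=\psi-b\phi'$. Then \eqref{eq:int}
becomes
\[
D\phi=h'+(b\phi')',\qquad Dh=\cS\phi',\qquad \cS:=a-\kappa\partial_y^2 .
\]
The operator $\cS$ is self-adjoint, positive and invertible. Taking the $L^2$
products with $\phi$ and with $g:=\cS^{-1}h$, and adding the real parts, we get
\[
\Re\lambda\int\big(|\phi|^2+a|g|^2+\kappa|g'|^2\big)+\int b|\phi'|^2
+\frac s2\int p_{vv}(V)V'|g|^2=0 .
\]
If $sV'\ge0$ and $\Re\lambda\ge0$, then $\phi=0$, and hence $\psi=0$. For
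\emph{real} unstable eigenvalues, a result of this kind is due to Humpherys
\cite{Hu09}.
\end{remark}

\end{document}
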